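\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newtheorem{Proposition}{Proposition}
\newtheorem{Definition}{Definition}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Nb}{\mathcal{N}}
\newcommand{\Fam}{\mathcal{F}}

\begin{document}

\title{The Satisfiability Threshold of Semirandom $k$-SAT\\ on Hypergraphs of Large Girth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the semirandom $k$-SAT model, in which an adversary decides which variables appear together in a clause and only the signs of the literals are random. For a fully random formula the satisfiability threshold is asymptotic to $2^k\ln 2$ clauses per variable. We ask whether this remains true on a fixed hypergraph with no short cycles, where the Lov\'asz Local Lemma guarantees satisfiability only up to density of order $2^k/k^2$.

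We show that it does. For all large $k$, on every $k$-uniform hypergraph with $n$ vertices, girth at least $g\ge3$ and maximum degree at most $k(2^k\ln2-k^2)$, the randomly signed formula is unsatisfiable with probability at most $n\exp(-2^{g/2-k})$. For fixed $k$, girth of order $\log\log n$ is therefore enough. With logarithmic girth the term $k^2$ improves to $2k$. Conversely, at density $2^k\ln2$ the formula is unsatisfiable with high probability on every hypergraph. No expansion or symmetry is assumed. The proof bounds a weighted second moment by a sum over connected sets of clauses, and shows that this sum has an exponential tail by running a cavity recursion with random vertex activities.
\end{abstract}

\section{Introduction and literature review}

We consider Boolean formulas built on a $k$-uniform hypergraph $H=(V,E)$. Each vertex is a variable, each edge is a disjunction of $k$ literals, and each literal is negated independently with probability $1/2$. The hypergraph is fixed before the signs are drawn. The problem is to determine how large the degrees of $H$ can be before the formula stops being satisfiable.

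When $H$ is itself uniformly random this is the classical random $k$-SAT problem. A first moment bound shows that the formula is unsatisfiable with high probability at density $|E|/|V|=2^k\ln2$. Building on the second moment method of Achlioptas and Moore~\cite{AM}, Achlioptas and Peres~\cite{AP} proved satisfiability at density $2^k\ln2-O(k)$. Coja-Oghlan and Panagiotou~\cite{CP} closed the gap to $o_k(1)$, and Ding, Sly and Sun~\cite{DSS} found the exact threshold for large $k$. Its existence for every $k$ was recently established by Carenini~\cite{Carenini}. All of these arguments average over the hypergraph. The same is true of results for structured ensembles such as spatially coupled formulas~\cite{HMU}.

The model with a worst-case hypergraph and random signs goes back to Feige~\cite{Feige} and is called semirandom. Its purpose is to find out which properties of random formulas need a random hypergraph. At densities growing polynomially with $|V|$ much is known: refutation~\cite{GKM} and the solution of planted instances~\cite{GHKM} can be carried out essentially as well as in the fully random case. To our knowledge the corresponding question for the satisfiability threshold has remained open. Some local restriction on $H$ is needed, because many small dense components produce contradictions, and the natural one is large girth.

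Three existing approaches apply to a fixed hypergraph, and each stops well before the threshold. The Lov\'asz Local Lemma gives satisfiability for all signs up to maximum degree $(2/e+o(1))2^k/k$, which is tight for general formulas by the work of Gebauer, Szab\'o and Tardos~\cite{GST}. For a regular hypergraph this is a density of order $2^k/k^2$. Next, one can transfer results from random graphs to locally similar graphs when the interactions are weak, as in~\cite{BG,BCKL} and, under a spectral condition, in~\cite{MR}. For random $k$-SAT, however, Gibbs uniqueness ends near density $2\ln k/k$~\cite{MS}. Finally, a local algorithm behaves in the same way on all regular hypergraphs of large girth. But even on random formulas the algorithm of~\cite{Fix} reaches only density $2^k\ln k/k$, and local algorithms fail at a constant multiple of this value~\cite{BH}.

In this paper we determine the threshold up to a factor $1-O(k^22^{-k})$, simultaneously for all regular hypergraphs whose girth is at least about $2\log_2\ln|V|$. It is $2^k\ln2$, as in the random case. The satisfiability half needs only a bound on the maximum degree, and it improves on the Local Lemma by a factor of order $k^2$.

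We use the weighted second moment method of~\cite{AP}, where the weight of a clause is chosen to have no linear Fourier terms. We remove the quadratic terms as well, which makes the contribution of every single cycle vanish. On a random hypergraph the second moment reduces to an optimization over one overlap parameter. On a fixed hypergraph it is the partition function of a ferromagnetic spin system on $H$, and two assignments may agree on one region while being uncorrelated on another. We have to show that large regions of agreement have exponentially small total weight, although near the threshold their cost per vertex is exponentially small in $k$.

Our main tool is an inequality for weighted sums of connected sets of edges. It follows from a recursion on successively modified sub-hypergraphs. Recursions of this type, valid on arbitrary graphs, were used for counting by Weitz~\cite{Weitz} and for optimization with random rewards by Gamarnik, Goldberg and Weber~\cite{GGW}. The inequality is also a relative of the percolation bound on lattice animals~\cite{Kesten}. It has one free parameter at each vertex, and the best choice of parameters depends on the set being counted. We therefore choose them at random, from a single law that suits every set with sufficient probability. The construction of this law uses Sapozhenko's idea of approximating a set from a small sample of its elements~\cite{Sap}.

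Section~\ref{sec:model} defines the model and Section~\ref{sec:main} states the results. The recursion is derived in Section~\ref{sec:cavity}. In Section~\ref{sec:decay} we introduce the cluster decay property and show that it implies satisfiability, and in Section~\ref{sec:establish} we prove that the property holds. Section~\ref{sec:proofs} completes the proofs of the main theorems, and Section~\ref{sec:ccl} lists what remains open.

\section{Model description and notations}\label{sec:model}

Let $H=(V,E)$ be a finite $k$-uniform hypergraph with $n$ vertices and $m$ edges. For every $e\in E$ and $v\in e$ let $z_{e,v}$ be an independent uniform element of $\{-1,1\}$. An assignment $\sigma\in\{-1,1\}^V$ \emph{violates} the clause $e$ if $\sigma_v=z_{e,v}$ for all $v\in e$. We denote the resulting random formula by $\Phi(H)$, and the smallest number of clauses violated by an assignment by $U(H)$. Thus $\Phi(H)$ is satisfiable exactly when $U(H)=0$. The \emph{density} of $H$ is $m/n$, which equals $d/k$ when $H$ is $d$-regular.

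A \emph{cycle} of length $L\ge2$ consists of distinct vertices $v_1,\ldots,v_L$ and distinct edges $e_1,\ldots,e_L$ with $v_i,v_{i+1}\in e_i$, indices taken modulo $L$. The \emph{girth} is the least length of a cycle. We call $H$ \emph{linear} if any two edges share at most one vertex, that is, if its girth is at least $3$.

\subsection{Examples}

\subsubsection{Regular hypergraphs of large girth}
For all $d,k\ge3$ there are arbitrarily large $d$-regular $k$-uniform hypergraphs with girth at least $(1-o(1))\ln n/\ln((d-1)(k-1))$, see Ellis and Linial~\cite{EL}. When $k$ is large and $d\le k2^k$ they satisfy every girth assumption made below.

\subsubsection{Lifts}
The underlying hypergraph need not resemble a random one. Every finite hypergraph has finite covers of arbitrarily large girth, and a cover inherits the degrees, the sparse cuts and any $k$-partite structure of its base. Our results apply to all such covers once the girth is large enough.

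\subsubsection{Repeated edges}
Let $H$ consist of $n/k$ disjoint $k$-sets, each repeated $2^k$ times. The density is only $2^k/k$. Yet each block carries all $2^k$ sign patterns with a probability that does not depend on $n$, so $U(H)$ grows linearly. Hence the girth assumptions cannot simply be dropped.

\subsection{Notations}
For $F\subset E$ let $V(F)$ be the union of the edges of $F$. The \emph{incidence graph} of $F$ is the bipartite graph on $V(F)\cup F$ joining each edge to its vertices. Cycles of length $L$ in $F$ correspond to cycles of length $2L$ in this graph, and connectivity of $F$ refers to this graph. A \emph{cluster} is a nonempty connected set of edges. A \emph{$t$-core} is a nonempty set $F$ of edges each of which has at least $t$ vertices that belong to another edge of $F$.

We write $\Nb(v)$ for the set of vertices other than $v$ that share an edge with $v$, and $\Nb[S]=S\cup\bigcup_{v\in S}\Nb(v)$. For $x\in\mathbb{R}^V$ and $A\subset V$ we set $x(A)=\prod_{v\in A}x_v$. Throughout, $k\ge k_0$ for a large absolute constant $k_0$. Numerical inequalities that hold for all large $k$ are used without further comment.

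\section{Main results}\label{sec:main}

We state two satisfiability results and then a converse. The first result is not asymptotic in $n$, so it also allows $k$ to grow.

\begin{Theorem}\label{thm:main}
Let $k\ge k_0$. Suppose $H$ has girth at least $g\ge3$ and maximum degree at most $k(2^k\ln2-k^2)$. Then
\[
\pr\big(\Phi(H)\text{ is unsatisfiable}\big)\le n\exp\big(-2^{g/2-k}\big).
\]
In particular this probability is at most $1/n$ when $g\ge2\log_2\ln n+2k+2$.
\end{Theorem}

The error term $k^2$ can be lowered to order $k$, the order obtained in~\cite{AP} for random hypergraphs. For this we either allow a vanishing fraction of violated clauses or ask for larger girth.

\begin{Theorem}\label{thm:fine}
Let $k\ge k_0$. Suppose $H$ has girth at least $g\ge3$ and maximum degree at most $k(2^k\ln2-2k)$.
\begin{enumerate}
\item[(a)] $\E\, U(H)\le 2^{k/2}n\exp(-2^{-k-1}g)$.
\item[(b)] If $g\ge\frac{3}{4k}\log_2n$, then $\Phi(H)$ is satisfiable with probability $1-O_k(n^{-1/20})$.
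\end{enumerate}
\end{Theorem}

Deleting an edge changes $U$ by at most one. So for fixed $k$, part (a) gives $\E\, U=o(n)$ along every sequence of hypergraphs that obeys the degree bound and has $o(n)$ cycles of each fixed length.

The converse is the classical first moment bound, which does not use the structure of $H$. We include it for completeness.

\begin{Proposition}\label{prop:unsat}
For every $k$ there is $c>0$ such that $\pr(U(H)\le cn)\le e^{-cn}$ for every $H$ with density at least $2^k\ln2$.
\end{Proposition}

\begin{Corollary}
Fix $k\ge k_0$ and $d$, and consider any sequence of $d$-regular $k$-uniform hypergraphs with $n\to\infty$ and girth at least $3\log_2\ln n$. With probability tending to one, the formula is satisfiable if $d/k\le2^k\ln2-k^2$ and unsatisfiable if $d/k\ge2^k\ln2$.
\end{Corollary}

\section{The cavity recursion}\label{sec:cavity}

This section contains an inequality for connected sets of edges that holds in every hypergraph. For $T\subset V$ let $\Fam_H(T)$ be the family of sets $F\subset E$, the empty set included, such that every component of $F$ has a vertex in $T$. Fix $y>0$ and a vector of \emph{activities} $x\in[0,1]^V$. Writing $S=T\cup V(F)$ in each term, define
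\begin{equation}\label{eq:Q}
Q_H(T)=\sum_{F\in\Fam_H(T)}y^{|F|}\,x(S\setminus T)\,\exp\Big(-y\sum_{e\in E:\,e\cap S\ne\emptyset}x(e\setminus S)\Big).
\end{equation}

\begin{Proposition}[Cavity recursion]\label{prop:cavity}
If the edge $e$ meets $T$ and $u=y\,x(e\setminus T)$, then
\begin{equation}\label{eq:rec}
Q_H(T)\le \exp(-u)\big(Q_{H-e}(T)+u\,Q_{H-e}(T\cup e)\big).
\end{equation}
Consequently $Q_H(T)\le1$ for all $H$, $T$, $y$ and $x$.
\end{Proposition}

\begin{proof}
In every term of \eqref{eq:Q} the edge $e$ meets $S$, and $x(e\setminus S)\ge x(e\setminus T)$. Hence $e$ contributes a factor of at most $\exp(-u)$ to the exponential. After this factor is removed, the terms with $e\notin F$ add up to $Q_{H-e}(T)$.

The map $F\mapsto F\setminus\{e\}$ is a bijection from the remaining sets $F$ to $\Fam_{H-e}(T\cup e)$, and it does not change $S$. Since $x(S\setminus T)=x(e\setminus T)\,x(S\setminus(T\cup e))$, these terms add up to $u\,Q_{H-e}(T\cup e)$. This proves \eqref{eq:rec}.

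If no edge meets $T$ then $Q_H(T)=1$. Otherwise induction on $|E|$ gives $Q_H(T)\le(1+u)\exp(-u)\le1$.
\end{proof}

\section{Cluster decay and satisfiability}\label{sec:decay}

We now reduce satisfiability to a deterministic property of the hypergraph.

\begin{Definition}
Let $\gamma,\kappa>0$. The hypergraph $H$ has the \emph{cluster decay property} with weight $\gamma$ and rate $\kappa$ if for every vertex $v$
\[
\sum_{F\text{ cluster},\ v\in V(F)}\gamma^{|F|}\,2^{-|V(F)|}\,e^{\kappa|V(F)|}\le1 .
\]
\end{Definition}

\subsection{The second moment as a sum over cores}

For $t\in\{2,3\}$ put
\[
\epsilon_t=\Big(\sum_{i=t}^k\binom ki\Big)^{-1},\qquad \gamma_t=2^k\epsilon_t^2,\qquad
\Lambda_t(H)=\sum_{F\text{ connected $t$-core}}\gamma_t^{|F|}\,2^{-|V(F)|}.
\]

\begin{Proposition}\label{prop:second}
For every $H$ and $t\in\{2,3\}$ we have $\pr(U(H)=0)\ge\exp(-\Lambda_t(H))$.
\end{Proposition}

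\begin{proof}
Define
\[
\psi_e(\sigma)=1-\epsilon_t\sum_{I\subset e,\,|I|\ge t}\ \prod_{v\in I}z_{e,v}\sigma_v,
\qquad X=2^{-n}\sum_\sigma\prod_{e\in E}\psi_e(\sigma).
\]
If $\sigma$ violates $e$, every product in the first sum equals one and $\psi_e(\sigma)=0$. So $X\ne0$ implies that the formula is satisfiable. The signs of different clauses are independent and $\E\psi_e(\sigma)=1$, hence $\E X=1$. By the Cauchy--Schwarz inequality $\pr(X\ne0)\ge1/\E X^2$. The weights need not be nonnegative for this step.

Given $\sigma$ and $\sigma'$, let $\tau_v=\sigma_v\sigma'_v$. Distinct monomials in the signs are orthogonal, so
\[
\E\,\psi_e(\sigma)\psi_e(\sigma')=1+p_e(\tau),\qquad p_e(\tau)=\epsilon_t^2\sum_{I\subset e,\,|I|\ge t}\tau(I).
\]
With $\tau$ uniform on $\{-1,1\}^V$ it follows that
\[
\E X^2=\sum_{F\subset E}w(F),\qquad w(F)=\E_\tau\prod_{e\in F}p_e(\tau).
\]
Here $w(F)$ is $\epsilon_t^{2|F|}$ times the number of ways to choose $I_e\subset e$ with $|I_e|\ge t$ for each $e\in F$ so that every vertex lies in an even number of the sets $I_e$. Thus $w$ is nonnegative, it is multiplicative over components, and for nonempty $F$ it vanishes unless $F$ is a $t$-core. Dropping the restriction $|I_e|\ge t$ gives
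\[
w(F)\le\epsilon_t^{2|F|}\,\E_\tau\prod_{e\in F}\prod_{v\in e}(1+\tau_v)=\gamma_t^{|F|}\,2^{-|V(F)|}.
\]
Therefore $\E X^2\le\prod_{F\text{ cluster}}(1+w(F))\le\exp(\Lambda_t(H))$.
\end{proof}

\subsection{Cluster decay implies satisfiability}

\begin{Corollary}\label{cor:decay}
For every $H$ and $t\in\{2,3\}$,
\begin{equation}\label{eq:twobounds}
\pr(U(H)>0)\le\Lambda_t(H),\qquad \E\, U(H)\le\sqrt{m\Lambda_t(H)/2}.
\end{equation}
If $H$ has the cluster decay property with weight $\gamma_t$ and rate $\kappa$, then for every $s$ the cores with at least $s$ vertices contribute at most $ne^{-\kappa s}$ to $\Lambda_t(H)$.
\end{Corollary}

\begin{proof}
The first bound follows from Proposition~\ref{prop:second} and $1-e^{-\Lambda}\le\Lambda$. Changing the signs of one clause changes $U$ by at most one. The bounded differences inequality~\cite{McD} then gives $\pr(U=0)\le\exp(-2(\E U)^2/m)$, and comparing with Proposition~\ref{prop:second} yields the second bound. The last claim follows by summing the definition of cluster decay over $v$.
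\end{proof}

\section{Establishing the cluster decay property. Random activities}\label{sec:establish}

This section proves the following estimate, which is the main technical step. It requires only linearity. Set $C=10^4$.

\begin{Theorem}\label{thm:decay}
Let $k\ge k_0$ and $2^{-k}\le\gamma\le2^{1-k}$. Suppose $H$ is linear and has maximum degree at most $d$, where
\begin{equation}\label{eq:cond}
\gamma d/k\le\ln2-C2^{-k}.
\end{equation}
Then $H$ has the cluster decay property with weight $\gamma$ and rate $2^{-k}$.
\end{Theorem}

\subsection{Notations}

We may take $d$ to be the largest integer satisfying \eqref{eq:cond}. We may also assume that $H$ is $d$-regular. Indeed, take $k$ disjoint copies of $H$ and, for each vertex of degree less than $d$, add the edge formed by its $k$ copies. The result is linear. After at most $d$ such steps we obtain a linear $d$-regular hypergraph containing $H$, and cluster decay passes to sub-hypergraphs.

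Every vertex now has exactly $D=d(k-1)$ neighbors, and
\begin{equation}\label{eq:sizes}
k\ln2-1\le\gamma d\le k\ln2,\qquad \frac{k^22^k}{4}\le D\le k^22^k,\qquad \frac{(\ln D)^2}{D}\le4\cdot2^{-k}.
\end{equation}
For $A\subset V$ let $f_A(v)=|\Nb(v)\cap A|/D$ be the fraction of the neighbors of $v$ that lie in $A$. Given $S\subset V$, write $j_e=|e\setminus S|$ and define the \emph{boundary} of $S$ by
\begin{equation}\label{eq:boundary}
b(S)=\sum_{v\in S}(1-f_S(v))=\sum_{v\notin S}f_S(v)=\frac1D\sum_{e\in E}j_e(k-j_e).
\end{equation}
Each expression is $1/D$ times the number of pairs of neighbors separated by $S$. For activities $x$ define the \emph{gain}
\[
G(S,x)=\gamma\sum_{e:\,e\cap S\ne\emptyset}\Big(\frac{k-j_e}{k}-x(e\setminus S)\Big).
\]
Since $\sum_e(k-j_e)=d|S|$, Proposition~\ref{prop:cavity} with $y=\gamma$ and $T=\{v\}$ implies that for every $x\in[0,1]^V$
\begin{equation}\label{eq:master}
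\sum_{F\text{ cluster},\ v\in V(F)}\gamma^{|F|}\,e^{-(\gamma d/k)|V(F)|}\;x(V(F))\,e^{G(V(F),x)}\le1 .
\end{equation}

We will construct a random $x$ such that $\E[x(S)e^{G(S,x)}]\ge\exp(-O(2^{-k})|S|)$ for every $S$. A constant activity slightly below one works for sets with a large boundary. For other sets we need activity one in the interior of $S$, so $x$ has to guess where that interior is.

\subsection{Guessing the neighborhood profile}

In both lemmas below, the law of the random function depends on $H$ but not on the set that it approximates.

\begin{Lemma}\label{lem:guess}
Let $k^{-3}/2\le\theta\le1/4$. There is a random function $\phi:V\to\mathbb{R}$ such that for all $A,W\subset V$
\[
\pr\big(|\phi-f_A|\le\theta\text{ on }W\big)\ge\exp\big(-576\,\theta^{-2}2^{-k}|A|-3D^{-5}|W|\big).
\]
\end{Lemma}

\begin{proof}
Let $q=9\ln D/(\theta^2D)$, which is less than one, and let $\lambda=D^{-6}$. Put each vertex independently in a set $R$ with probability $\lambda$, and independently in a set $Y$ with probability $\lambda$. For $v\notin Y$ set $\phi(v)=f_R(v)/q$. For $v\in Y$ let $\phi(v)$ be an independent uniform element of $\{0,1/D,\ldots,1\}$.

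Fix $A$. We first find values of $R$ and $Y$ that suit it. Let $R^*$ contain each element of $A$ independently with probability $q$, and let
\[
Y^*=\{v:|f_{R^*}(v)/q-f_A(v)|>\theta\}.
\]
The variable $Df_{R^*}(v)$ is binomial with mean $qDf_A(v)\le qD$. By Bernstein's inequality $\pr(v\in Y^*)\le2\exp(-\theta^2qD/3)=2D^{-3}$. Only vertices with a neighbor in $A$ can lie in $Y^*$, and there are at most $D|A|$ of them. So $\E(|R^*|+|Y^*|)\le2q|A|$, and we fix an outcome with $|R^*|+|Y^*|\le2q|A|$.

Suppose that $R$ agrees with $R^*$ on $\Nb[W]$, that $Y$ agrees with $Y^*$ on $W$, and that $\phi=f_A$ on $Y^*\cap W$. Then $|\phi-f_A|\le\theta$ on $W$. This event has probability at least
\[
\lambda^{|R^*|}\Big(\frac{\lambda}{D+1}\Big)^{|Y^*|}(1-\lambda)^{(D+2)|W|}
\ge\exp\big(-16q|A|\ln D-3D^{-5}|W|\big).
\]
By \eqref{eq:sizes} we have $16q\ln D\le576\,\theta^{-2}2^{-k}$.
\end{proof}

Applying this lemma to $S$ with a small tolerance would cost too much per vertex of $S$. We make a coarse guess first and then correct it, so that high precision is paid for only on the boundary. From now on $\delta=k^{-3}$.

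\begin{Lemma}\label{lem:twostep}
There is a random function $\hat f:V\to\mathbb{R}$ such that for every $S\subset V$
\[
\pr\big(|\hat f-f_S|\le\delta\text{ on }\Nb[S]\big)\ge\exp\big(-9300\cdot2^{-k}|S|-2^{-k/2}b(S)\big).
\]
\end{Lemma}

\begin{proof}
Take independent functions $\phi_0,\phi_1,\phi_2$ from Lemma~\ref{lem:guess} with tolerances $1/4$, $\delta/2$ and $\delta/2$. Define
\[
K=\{v:\phi_0(v)\ge1/2\},\qquad \hat f=f_K+\phi_1-\phi_2 .
\]
Fix $S$ and let $W=\Nb[\Nb[S]]$, so that $|W|\le(D+1)^2|S|$. Condition on a value of $\phi_0$ with $|\phi_0-f_S|\le1/4$ on $W$, and put $A=S\setminus K$ and $B=(K\cap W)\setminus S$. We have $f_S<3/4$ on $A$ and $f_S\ge1/4$ on $B$. By \eqref{eq:boundary}, both $|A|$ and $|B|$ are at most $4b(S)$.

On $\Nb[S]$ we have $f_S=f_K+f_A-f_B$. It therefore suffices that $\phi_1$ and $\phi_2$ be within $\delta/2$ of $f_A$ and $f_B$ on $W$. By three applications of Lemma~\ref{lem:guess}, the probability that all three guesses succeed is at least
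\[
\exp\big(-9216\cdot2^{-k}|S|-2304\,k^62^{-k}\cdot8b(S)-9D^{-5}(D+1)^2|S|\big).
\]
This implies the claim.
\end{proof}

\subsection{Choice of the activities}

Let
\[
a=\frac{2\ln k}{k-1},\qquad \rho=e^{-a}.
\]
The function $j\mapsto\rho^{j/2}$ is convex, and it equals $1-j/k$ at $j=0$ and at $j=k-1$. Hence $\rho^j\le(1-j/k)^2$ between these points, that is,
\begin{equation}\label{eq:rho}
\frac{k-j}{k}-\rho^j\ge\frac{j(k-j)}{k^2},\qquad 0\le j\le k-1 .
\end{equation}
Sample $\hat f$ as in Lemma~\ref{lem:twostep}. Given $\hat f$, choose the activities independently as follows.
\begin{enumerate}
\item If $\hat f(v)<1-10a$, call $v$ \emph{light} and set $x_v=\rho$.
\item If $1-10a\le\hat f(v)<1-2\delta$, call $v$ \emph{shallow}. Set $x_v=0$ with probability $\delta^2$, and $x_v=1$ otherwise.
\item If $\hat f(v)\ge1-2\delta$, call $v$ \emph{deep}. Set $x_v=0$ with probability $32\cdot2^{-k}$, and $x_v=1$ otherwise.
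\end{enumerate}

\begin{Lemma}\label{lem:activities}
For every $S\subset V$ we have $\E\big[x(S)e^{G(S,x)}\big]\ge\exp(-9333\cdot2^{-k}|S|)$.
\end{Lemma}

\begin{proof}
Write $b=b(S)$, and condition on a value of $\hat f$ with $|\hat f-f_S|\le\delta$ on $\Nb[S]$. A \emph{hole} is a vertex of $\Nb[S]\setminus S$ that is not light. Let $h_1$ be the number of deep holes and $h_2$ the number of shallow holes. Let $\mathcal{E}$ be the event that every hole has activity $0$ and every deep or shallow vertex of $S$ has activity $1$. We bound the probability of $\mathcal{E}$, and then $x(S)$ and $G(S,x)$ on $\mathcal{E}$.

A shallow vertex $v\in S$ has $1-f_S(v)>\delta$, so there are at most $b/\delta$ of them. Hence
\begin{equation}\label{eq:probE}
\pr(\mathcal{E}\mid\hat f)\ge(32\cdot2^{-k})^{h_1}\,\delta^{2h_2}\exp\big(-2\delta b-33\cdot2^{-k}|S|\big).
\end{equation}
A light vertex $v\in S$ has $1-f_S(v)>10a-\delta\ge9a$, so there are at most $b/(9a)$ of them. On $\mathcal{E}$ this gives
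\begin{equation}\label{eq:xS}
x(S)\ge e^{-b/9}.
\end{equation}

We turn to the gain. On $\mathcal{E}$ every vertex of $\Nb[S]\setminus S$ has activity $0$ or $\rho$, so by \eqref{eq:rho} every term of $G(S,x)$ is nonnegative. Let $E_1$ be the set of edges $e$ for which $e\setminus S$ is a single deep hole. Write $G(S,x)=G_1+G_2$, where $G_1$ collects the terms from $E_1$. By linearity, every $v\notin S$ satisfies
\begin{equation}\label{eq:avg}
\frac1d\sum_{e\ni v}(j_e-1)=(k-1)(1-f_S(v)).
\end{equation}

A deep hole has $f_S(v)\ge1-3\delta$. By \eqref{eq:avg}, at least $d(1-3k^{-2})$ of its edges belong to $E_1$, and each of them contributes $\gamma(1-1/k)$. Using \eqref{eq:sizes},
\[
G_1\ge h_1\,\gamma d\,(1-k^{-1})(1-3k^{-2})\ge h_1(k\ln2-2).
\]

We bound $G_2$ in two ways. First, $|E_1|\le dh_1$, so \eqref{eq:rho}, \eqref{eq:boundary} and \eqref{eq:sizes} give
\[
G_2\ge\gamma\sum_{e\notin E_1}\frac{j_e(k-j_e)}{k^2}\ge\frac{\gamma D}{k^2}\,b-\frac{\gamma d}{k}\,h_1\ge\frac23\,b-h_1 .
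\]
Second, an edge $e$ that contains a shallow hole is not in $E_1$. It contributes $\gamma(k-j_e)/k$ to $G_2$, which is zero if it misses $S$, and it contains at most $j_e$ holes. Dividing its contribution among them, we find
\[
G_2\ge\gamma\sum_{v\text{ shallow hole}}\ \sum_{e\ni v}\Big(\frac1{j_e}-\frac1k\Big).
\]
A shallow hole has $f_S(v)\ge1-10a-\delta$. By \eqref{eq:avg} the average of $j_e$ over its edges is at most $20\ln k+2$. Convexity of $1/j$ then yields
\[
G_2\ge h_2\,\gamma d\,\Big(\frac1{20\ln k+2}-\frac1k\Big)\ge\frac{h_2k}{40\ln k}.
\]
Averaging the two bounds on $G_2$, we conclude that on $\mathcal{E}$
\begin{equation}\label{eq:gain}
G(S,x)\ge h_1(k\ln2-3)+\frac{h_2k}{80\ln k}+\frac b3 .
\end{equation}

Now combine \eqref{eq:probE}, \eqref{eq:xS} and \eqref{eq:gain}. Each deep hole contributes the factor $32e^{-3}>1$, and each shallow hole contributes $k^{-6}\exp(k/(80\ln k))>1$. Since $1/3-1/9-2\delta\ge1/5$,
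\[
\E\big[x(S)e^{G(S,x)}\mid\hat f\,\big]\ge\exp\big(b/5-33\cdot2^{-k}|S|\big).
\]
Multiplying by the probability in Lemma~\ref{lem:twostep} completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:decay}}

Inequality \eqref{eq:master} holds for every value of the random vector $x$. Take expectations and apply Lemma~\ref{lem:activities} to each term. This gives
\[
\sum_{F\text{ cluster},\ v\in V(F)}\gamma^{|F|}\exp\Big(-\big(\gamma d/k+9333\cdot2^{-k}\big)|V(F)|\Big)\le1 .
\]
By \eqref{eq:cond} we have $\gamma d/k+9333\cdot2^{-k}\le\ln2-2^{-k}$, which proves the theorem. \qed

\section{Hypergraphs of large girth}\label{sec:proofs}

We first check that Theorem~\ref{thm:decay} applies. Let $M_t=\sum_{i<t}\binom ki$. Then $2^{-k}\le\gamma_t\le2^{1-k}$ and
\[
1/\gamma_t=2^{-k}(2^k-M_t)^2\ge2^k-2M_t .
\]
So \eqref{eq:cond} holds with $\gamma=\gamma_t$ whenever $d/k\le(2^k-2M_t)\ln2-C$. We have
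\[
2M_3\ln2+C=(k^2+k+2)\ln2+C\le k^2,\qquad 2M_2\ln2+C=(2k+2)\ln2+C\le2k .
\]
Thus $H$ has the cluster decay property with rate $2^{-k}$, with weight $\gamma_3$ under the hypotheses of Theorem~\ref{thm:main} and with weight $\gamma_2$ under those of Theorem~\ref{thm:fine}. It remains to deal with small cores. We may assume that $g$ is an integer.

\subsection{Absence of small cores. Proof of Theorem~\ref{thm:main}}

Let $F$ be a $3$-core. Delete from its incidence graph the vertices that lie in only one edge of $F$. In what remains, nodes of $F$ have degree at least $3$, nodes of $V(F)$ have degree at least $2$, and every cycle has length at least $2g$.

Put $i=\lfloor g/2\rfloor-1$. From any node of $F$ there are at least $3\cdot2^i$ non-backtracking walks of length $2i+1$. Since $2i+1<g$, they end at distinct vertices. Hence $|V(F)|\ge3\cdot2^i\ge2^{g/2}$. Corollary~\ref{cor:decay} with $s=2^{g/2}$ now gives
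\[
\pr(U(H)>0)\le\Lambda_3(H)\le n\exp(-2^{g/2-k}).
\]
This proves the theorem. \qed

\medskip
\noindent\textbf{Remark.} Beyond linearity, girth was used only to bound the size of $3$-cores. Under the same degree bound, a linear hypergraph with no $3$-core on fewer than $s$ vertices gives an unsatisfiable formula with probability at most $n\exp(-2^{-k}s)$, however many short cycles it has.

\subsection{A narrower window. Proof of Theorem~\ref{thm:fine}}

Every $2$-core contains a cycle, so it has at least $g$ vertices. Hence $\Lambda_2(H)\le n\exp(-2^{-k}g)$. Since $m\le2^kn$, part (a) follows from \eqref{eq:twobounds}.

For part (b), fix $k$, let $n$ be large, and take $g=\lceil\frac3{4k}\log_2n\rceil$. Write $\epsilon=\epsilon_2$ and $d=k2^k$, an upper bound on the degrees, and set $s=2^{k+1}\ln n$. By Corollary~\ref{cor:decay}, cores with at least $s$ vertices contribute at most $1/n$ to $\Lambda_2(H)$. We show that the others contribute $O_k(n^{-1/20})$.

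\begin{Lemma}\label{lem:rank}
Let $F$ be a connected $2$-core with $|V(F)|<s$. The cycle rank $\beta$ of its incidence graph is $O_k(1)$.
\end{Lemma}

\begin{proof}
All distances are taken in the incidence graph, which has girth at least $2g$. Let $r=\lfloor g/10\rfloor$, and choose a maximal set of \emph{centers} in $V(F)$ at pairwise distance greater than $4r$. The balls of radius $2r$ around the centers are disjoint. The graph is connected and has a cycle, so each center has a node at distance $g$ from it. Each ball therefore contains at least $r$ elements of $V(F)$, and there are at most $s/r=O_k(1)$ centers.

Every node is within distance $4r+1$ of a center. So there is a spanning forest of depth at most $4r+1$ rooted at the centers. A further edge inside one tree, or two edges between the same pair of trees, would close a cycle of length at most $16r+6<2g$. Hence $\beta\le(s/r)^2$.
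\end{proof}

The incidence graph has $k|F|$ edges and $|V(F)|+|F|$ nodes, so $|V(F)|=(k-1)|F|+1-\beta$. The weight of a core as in Lemma~\ref{lem:rank} is therefore
\[
\gamma_2^{|F|}2^{-|V(F)|}=2^{\beta-1}(2\epsilon^2)^{|F|}=O_k(1)\,(2\epsilon^2)^{|F|}.
\]

Let $F_0$ be the edge set of a cycle of length $L$. If $F\supset F_0$ is connected, then $F'=F\setminus F_0$ belongs to $\Fam_H(V(F_0))$. Apply Proposition~\ref{prop:cavity} with $T=V(F_0)$, $x\equiv1$ and $y=4\epsilon^2$. At most $dk(L+|F'|)$ edges meet $T\cup V(F')$, and $\exp(ydk)\le2$. It follows that $\sum_{F'}y^{|F'|}2^{-L-|F'|}\le1$, and so
\[
\sum_{F\supset F_0\text{ connected}}(2\epsilon^2)^{|F|}\le(4\epsilon^2)^L .
\]

It remains to count cycles. Let $\ell=\lceil g/2\rceil-1$. Since $2\ell<g$, two vertices are joined by at most one path with $\ell$ edges. A cycle of length $L$ is thus determined by its first vertex and its first $L-\ell$ steps, and there are at most $n(dk)^{L-\ell}$ such cycles. As $4\epsilon^2dk\le1/2$, the small cores contribute at most
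\[
O_k(1)\sum_{L\ge g}n(dk)^{L-\ell}(4\epsilon^2)^L=O_k\Big(n\big(4\epsilon^2\sqrt{dk}\,\big)^g\Big).
\]
Finally $4\epsilon^2\sqrt{dk}\le2^{-7k/5}$ and $2^{-7kg/5}\le n^{-21/20}$. Hence $\Lambda_2(H)=O_k(n^{-1/20})$, and part (b) follows from \eqref{eq:twobounds}. \qed

\subsection{Unsatisfiability. Proof of Proposition~\ref{prop:unsat}}

For a fixed assignment, the number of violated clauses is binomial with parameters $m$ and $2^{-k}$. For $0<u<1$, Markov's inequality and a union bound give
\[
\pr(U(H)\le cn)\le u^{-cn}\Big[2\big(1-2^{-k}(1-u)\big)^{2^k\ln2}\Big]^n .
\]
The bracket is less than one at $u=0$. Fix $u>0$ for which it is still less than one, and then take $c>0$ small enough. \qed

\section{Conclusion}\label{sec:ccl}

We studied $k$-SAT formulas with a worst-case hypergraph and random signs. On regular hypergraphs whose girth grows like $\log\log n$, the transition from satisfiable to unsatisfiable takes place within an additive $k^2$ of the density $2^k\ln2$. The leading-order threshold of random $k$-SAT therefore needs only random signs and the absence of short cycles. The proof rests on the cluster decay property, which holds for all linear hypergraphs up to the required degree.

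Our results do not locate the threshold inside this window. It is open whether all regular hypergraphs of large girth have exactly the threshold of the random regular hypergraph with random signs. The constant $k_0$ is large, and the argument says nothing about $k=3$. We also do not know whether girth growing with $n$ is necessary in Theorem~\ref{thm:main}, or whether a large constant depending on $k$ would do.

Finally, the proof is not algorithmic. It would be interesting to identify deterministic hypergraphs on which a satisfying assignment can be found efficiently at densities close to $2^k\ln2$.

\end{document}
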